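\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pind}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mk}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lip}{\mathrm{Lip}}
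\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{The range of Gibbs-type measures and of analytic pressure for matrix-cocycle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\psi\) be a H\"older potential and \(\A\) a one-step or fiber-bunched \(\GL_d(\R)\)-cocycle over a mixing subshift of finite type. We study the potentials \(S_n\psi+t\log\|\A^n\|\) for all real \(t\). For 1-typical cocycles we characterise the parameters at which a Gibbs-type measure exists. They form an open set containing \([0,\infty)\), on which this measure is the only equilibrium state and the pressure is analytic. Without any typicality assumption, for each \(t<0\) there is at most one ergodic equilibrium state with simple top Lyapunov exponent.

For 1-typical \(\SL_2(\R)\)-cocycles we obtain the whole phase diagram. There are thresholds \(-\infty\le t_0\le t_G<0\) such that a Gibbs-type measure exists exactly when \(t>t_G\), the pressure is analytic and the equilibrium state unique when \(t>t_0\), and the pressure is constant when \(t\le t_0\). We also prove Rush's conjecture that the pressure of a compactly supported, strongly irreducible, proximal random walk on \(\SL_2(\R)\) is analytic except at one point at most, and we disprove its proposed extension to \(\GL_d(\R)\).
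\end{abstract}

\section{Introduction}
A H\"older potential on a mixing subshift of finite type has one equilibrium state, this measure has the Gibbs property, and the pressure varies analytically \cite{Bow75}. Suppose that we add to the Birkhoff sums \(t\) times the logarithm of the norm of a matrix product. For \(t\ge0\) the resulting potential is subadditive, and much of the classical theory carries over. For \(t<0\) it is superadditive, and each of the three conclusions can fail. The aim of this paper is to find out where they fail.

Throughout, \((\Sigma,\sigma)\) is a two-sided subshift of finite type on \(q\geq2\) symbols with primitive adjacency matrix, and \(\psi:\Sigma\to\R\) is H\"older continuous with Gibbs measure \(\mu_\psi\). The cocycle \(\A:\Sigma\to\GL_d(\R)\), \(d\ge2\), is either one-step (it depends only on \(x_0\)) or H\"older and fiber-bunched in the sense of \cite{BV04}. One-sided shifts are included by taking natural extensions. With \(\A^n(x)=\A(\sigma^{n-1}x)\cdots\A(x)\), let \(\Phi_t=(\varphi_{t,n})_n\), where
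\[\varphi_{t,n}=S_n\psi+t\log\|\A^n\|.\]
For an invariant probability measure \(\nu\) with integrated Lyapunov exponents \(\lambda_1(\nu)\ge\lambda_2(\nu)\ge\dots\), put
\[F_t(\nu)=h(\nu)+\int\psi\diff\nu+t\lambda_1(\nu),\qquad P(t)=P(\psi,t)=\sup_\nu F_t(\nu).\]
An \emph{equilibrium state} attains the supremum, and a sequence \((\nu_k)\) is \emph{maximising} if \(F_t(\nu_k)\to P(t)\). An invariant measure \(\mu\) is \emph{Gibbs-type} for \(\Phi_t\) if
\[\mu([x_0\ldots x_{n-1}])\asymp e^{\varphi_{t,n}(x)-nP(t)}\]
uniformly in \(x\) and \(n\). We write \(\G\) for the set of \(t\) at which such a measure exists. An ergodic measure is \emph{simple} if \(\lambda_1>\lambda_2\).

For 1-typical cocycles, the work of Feng \cite{Fen11} and Park \cite{Par20} gives \([0,\infty)\subset\G\). Rush \cite{Rus23} proved that, for 1-typical, one-step cocycles, \(\G\) also contains an unspecified neighbourhood of \(0\), in which the equilibrium state is unique and \(P\) is analytic. His proof perturbs the transfer operator of Park and Piraino \cite{PP22}. Mohammadpour and Varandas \cite{MV25} extended these results to fiber-bunched cocycles, again near \(0\). Further to the left, the pressure can become constant \cite{DGR19,Rus23}, and Mohammadpour and Quas \cite{MQ25} solved an example in which uniqueness fails.

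More is known for independent matrices. Let \(\rho\) be a compactly supported, strongly irreducible, proximal probability measure on \(\GL_d(\R)\), and put
\[k(t)=\lim_{n\to\infty}\frac1n\log\int\|A\|^t\diff\rho^{*n}(A).\]
Then \(k\) is analytic on some interval \((-\eps,\infty)\) \cite{LeP82,GL16}; see also \cite{Hau25}. For \(\SL_2(\R)\), Rush \cite{Rus26} identified the interval on which Le Page's operator has a spectral gap on H\"older functions. Its left endpoint is at least \(-1\), and may be larger than
\[t_0=\inf\{t:k(t)>\inf k\}.\]
He conjectured that \(k\) is nevertheless analytic everywhere except at \(t_0\) \cite[Conjecture 1.2]{Rus26}. For \(\GL_d(\R)\), assuming strong irreducibility and proximality on all exterior powers, he conjectured that there are at most \(d-1\) points of non-analyticity \cite[Conjecture 1.3]{Rus26}.

\subsection{Statement of main theorems}
Let \(\CC_n\) be the set of admissible words of length \(n\). For \(w\in\CC_n\) put
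\[\psi(w)=\min_{[w]}S_n\psi,\qquad a(w)=\max_{[w]}\log\|\A^n\|,\qquad a^\wedge(w)=\max_{[w]}\log\|\wedge^2\A^n\|.\]
Sums and suprema involving concatenations run over admissible ones only. Some of our results use the following hypothesis.
\begin{itemize}
\item[(Q)] The measure \(\mu_\psi\) is simple, and there is \(C\) such that for all words \(u,v\) some word \(z\) with \(|z|\le C\) satisfies \(a(uzv)\ge a(u)+a(v)-C\).
\end{itemize}
Every 1-typical cocycle satisfies (Q), by \cite{BV04,Par20}. So does every strongly irreducible, proximal, one-step cocycle on a full shift when \(\mu_\psi\) is Bernoulli \cite{GR85,Fen09}.

For \(t\in\R\) and \(s\ge0\) define
\[Q^+(t,s)=\lim_{n\to\infty}\frac1n\log\sup_u\sum_{v\in\CC_n}\exp\Big(\psi(v)+(t-2s)\big(a(uv)-a(u)\big)+s\,a^\wedge(v)\Big).\]
The limit exists by submultiplicativity. Define \(Q^-\) with \(vu\) in place of \(uv\), and let \(Q=\max(Q^+,Q^-)\).

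\begin{defn}\label{def:regular}
A parameter \(t\) is \emph{regular} if there is a non-atomic simple measure \(\mu_t\) such that every maximising sequence satisfies \(\nu_k\to\mu_t\) weak* and \(\lambda_1(\nu_k)\to\lambda_1(\mu_t)\).
\end{defn}

Since entropy is upper semi-continuous, \(\mu_t\) is then the unique equilibrium state. Our first theorem replaces the neighbourhood of \(0\) in \cite{Rus23,MV25} by the exact range.

\begin{theo}\label{theo:gibbs}
Assume \emph{(Q)}. A parameter \(t\le0\) lies in \(\G\) if and only if
\begin{equation}\label{eq:criterion}
Q(t,s)<P(t)\quad\text{for some }s>0.
\end{equation}
The set \(\G\) is open and contains \([0,\infty)\). Every \(t\in\G\) is regular, with \(\mu_t\) the Gibbs-type measure. In particular this measure is the unique equilibrium state, and \(P\) is analytic on \(\G\).
\end{theo}

The last assertion rests on the next theorem, which needs neither (Q) nor the Gibbs property.

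\begin{theo}\label{theo:regular}
\begin{enumerate}
\item For each \(t\le0\), \(\Phi_t\) has at most one simple equilibrium state. If there is one, it has full support.
\item The set of regular parameters is open. On this set \(P\) is analytic and \(P'(t)=\lambda_1(\mu_t)\).
\end{enumerate}
\end{theo}

By Lemma \ref{lem:equiv} below, (ii) says the following: in the presence of a non-atomic simple equilibrium state, differentiability of the pressure in \((\psi,t)\) already implies analyticity.

In the plane we can decide regularity at every negative parameter. Let
\[P_\infty(t)=\lim_{\eps\downarrow0}\ \sup\{F_t(\nu):\lambda_1(\nu)-\lambda_2(\nu)\le\eps\},\qquad \sup\emptyset=-\infty .\]

\begin{theo}\label{theo:planar}
Let \(d=2\).
\begin{enumerate}
\item A parameter \(t\le0\) is regular if and only if \(P(t)>P_\infty(t)\).
\item Suppose also that \(|\det\A|\equiv1\) and that \emph{(Q)} holds. Put
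\[t_0=\inf\{t:P(t)>\inf P\},\qquad t_G=\inf\{t:P(t)>\inf Q(\cdot,0)\}.\]
Then \(-\infty\le t_0\le t_G<0\), the set of regular parameters is \((t_0,\infty)\), and \(\G=(t_G,\infty)\). The pressure is analytic on \((t_0,\infty)\) and constant on \((-\infty,t_0]\).
\end{enumerate}
\end{theo}

For finitely supported \(\rho\) this proves the first conjecture above. A variant of the argument proves it in full.

\begin{theo}\label{theo:iid}
For every compactly supported, strongly irreducible, proximal probability measure \(\rho\) on \(\SL_2(\R)\), the function \(k\) is analytic on \(\R\setminus\{t_0\}\).
\end{theo}

Three examples show the limits of these statements. The inequality \(t_0\le t_G\) can be strict. If the determinant is allowed to vary, there can be arbitrarily many phase transitions already for \(d=2\), which disproves the second conjecture. Finally, Theorem \ref{theo:planar}(i) is false for \(d=8\). We do not know the least dimension in which it fails, and for \(d\geq3\) we do not describe the pressure outside the regular set.

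\subsection{Key ideas}
We do not perturb from \(t=0\). Given a simple measure, we define \emph{cuts}: times at which a fixed word appears and the singular value gap grows linearly in both directions. The logarithm of the norm is additive across a cut up to a constant, and the words between consecutive cuts can be concatenated freely. This produces a full shift on a countable alphabet with a H\"older potential. The construction is modelled on the irreducible pieces of Ornstein--Zernike theory \cite{CIV03}, and is close in spirit to Gou\"ezel's pivotal times \cite{Gou22}. An inducing scheme for one particular cocycle appears in \cite{MQ25}.

For \(t\le0\) the normalised partition functions are bounded, while each simple equilibrium state accounts for a definite share of them. Splicing the words of two such states would make them unbounded, and this gives uniqueness. At a regular parameter, words without cuts are exponentially rare, and this gives analyticity.

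The idea that continuity of exponents along maximising sequences forces exponential tails is due to Buzzi, Crovisier and Sarig \cite{BCS25}, who work with diffeomorphisms. Our decomposition in the planar case is a relative of their neutral blocks \cite{BCS22}. Condition \eqref{eq:criterion} is a weighted form of Le Page's contraction on average; compare \cite{Rus26} for independent matrices in \(\SL_2(\R)\).

\subsection{Organisation}
Section \ref{sec:prelim} collects notation and known results, and Section \ref{sec:cuts} constructs the induced shift. Theorems \ref{theo:regular}, \ref{theo:gibbs}, \ref{theo:planar} and \ref{theo:iid} are proved, in that order, in Sections \ref{sec:regular}--\ref{sec:iid}. The examples are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
Constants \(C,c>0\) may change from line to line. They may depend on \(t\), but not on words or their lengths. We fix \(r\) such that any two words can be joined by a word of length \(r\). Reversing time and transposing the matrices preserves our hypotheses, so each statement has a \emph{mirror image}, which we use freely.

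\subsection{Gaps and defects}
For \(x\in\Sigma\) and \(i\le k\le j\), let \(\sigma_1\ge\sigma_2\) be the two largest singular values of \(\A^{j-i}(\sigma^ix)\), and put
\[a_x(i,j)=\log\sigma_1,\qquad g_x(i,j)=\log(\sigma_1/\sigma_2),\qquad a_x^\wedge=2a_x-g_x,\]
\[\Delta_x(i,k,j)=a_x(i,k)+a_x(k,j)-a_x(i,j)\ge0,\qquad \omega_x=e^{-\Delta_x}.\]
We often omit \(x\). There are \(D\ge0\) and \(\theta\in(0,1)\) such that, whenever \(m\ge0\) and \(x,y\) agree on \([i-m,j+m)\),
\begin{equation}\label{eq:H}
|a_x(i,j)-a_y(i,j)|\le D\theta^m,\qquad|g_x(i,j)-g_y(i,j)|\le D\theta^m .
\end{equation}
This is trivial for one-step cocycles. For fiber-bunched ones, the two products differ by multiplication on each side by holonomies, which are bounded and \(O(\theta^m)\)-close to the identity \cite{BV04}. We use fiber-bunching only through \eqref{eq:H}.

The second part of the next lemma is a form of the avalanche principle \cite{GS01}.

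\begin{lemma}\label{lem:avalanche}
For \(i\le k\le l\le j\):
\begin{enumerate}
\item \(g(i,j)\ge g(i,k)+g(k,j)-2\Delta(i,k,j)\);
\item \(|\omega(i,k,j)-\omega(i,k,l)|\le3e^{-g(k,l)}/\omega(k,l,j)\).
\end{enumerate}
In particular, with \(\kappa=3\max\|\A\|\|\A^{-1}\|\),
\begin{equation}\label{eq:step}
|\omega(i,k,l+1)-\omega(i,k,l)|\le\kappa e^{-g(k,l)},\qquad|\omega(i-1,k,l)-\omega(i,k,l)|\le\kappa e^{-g(i,k)}.
\end{equation}
\end{lemma}
\begin{proof}
Part (i) is the subadditivity of \(a^\wedge\). For (ii), let \(X,Y,Z\) be the products over \([i,k)\), \([k,l)\), \([l,j)\), scaled to have norm one. There is a matrix \(Y_1\) of rank one and norm one with \(\|Y-Y_1\|=e^{-g(k,l)}\). Since \(\|ZY_1X\|=\|ZY_1\|\|Y_1X\|\), we get
\[\big|\|ZYX\|-\|ZY\|\|YX\|\big|\le3e^{-g(k,l)}.\]
Now divide by \(\|ZY\|=\omega(k,l,j)\).
\end{proof}

\subsection{Weights}
For words put \(g(w)=\min_{x\in[w]}g_x(0,|w|)\) and \(\Delta(u,v)=a(u)+a(v)-a(uv)\ge0\). The latter is within \(2D\) of \(\Delta_x(0,|u|,|uv|)\) for \(x\in[uv]\). Define
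\[W(w)=\exp\big(\psi(w)+ta(w)-|w|P(t)\big),\qquad W(E)=\sum_{w\in E}W(w),\qquad Z_n=W(\CC_n).\]
For \(E\subset\CC_n\), \(\mu(E)\) denotes the measure of the union of the corresponding cylinders. The Gibbs-type property reads \(\mu([w])\asymp W(w)\), and
\begin{equation}\label{eq:Wuv}
W(uv)\asymp W(u)W(v)e^{-t\Delta(u,v)}.
\end{equation}

The variational principle says that \(\frac1n\log Z_n\to0\), for every \(t\) and every H\"older \(\psi\). See \cite{CFH08} for \(t\ge0\), and \cite{CPZ19} and \cite[Proposition 2.2]{Rus23} for \(t<0\). If \(t\le0\), then \(W(uv)\ge W(u)W(v)\) and so \(Z_{n+r+m}\ge cZ_nZ_m\). Fekete's lemma then gives
\begin{equation}\label{eq:Zbounded}
\sup_nZ_n<\infty\qquad(t\le0).
\end{equation}
The functions \(h\), \(\lambda_1\) and \(\lambda_1+\lambda_2\) are upper semi-continuous and respect ergodic decompositions. In particular, almost every ergodic component of an equilibrium state is an equilibrium state.

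\begin{lemma}\label{lem:equiv}
For \(t\in\R\) and an invariant measure \(\mu\), the following are equivalent.
\begin{enumerate}
\item Every maximising sequence satisfies \(\nu_k\to\mu\) and \(\lambda_1(\nu_k)\to\lambda_1(\mu)\).
\item For all H\"older \(f\) and \(\alpha\in\R\), the function \(p(s)=P(\psi+sf,t+s\alpha)\) has derivative \(\int f\diff\mu+\alpha\lambda_1(\mu)\) at \(0\).
\item For all H\"older \(f\) and \(\eps>0\), the words \(w\in\CC_n\) with \(\max_{[w]}|\frac1nS_nf-\int f\diff\mu|>\eps\) or \(|\frac1na(w)-\lambda_1(\mu)|>\eps\) have exponentially small total weight.
\end{enumerate}
\end{lemma}
\begin{proof}
We have \(p(s)=\sup_\nu(F_t(\nu)+s\Gamma(\nu))\), where \(\Gamma(\nu)=\int f\diff\nu+\alpha\lambda_1(\nu)\) is bounded. The one-sided derivatives of \(p\) at \(0\) are therefore the extreme limit points of \(\Gamma\) along maximising sequences. Hence (i) and (ii) are equivalent.

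Chebyshev's inequality and the variational principle show that (ii) implies (iii). Given (iii), we sum separately over the exceptional words and the others. This gives \(p(s)\le p(0)+s\Gamma(\mu)+(1+|\alpha|)\eps|s|\) for small \(|s|\), and (ii) follows by convexity.
\end{proof}

\subsection{Full shifts on countable alphabets}\label{subsec:countable}
Let \(\B\) be countable. A function \(G:\B^\Z\to\R\) is \emph{locally H\"older} if there is \(\vartheta<1\) such that, for each \(m\ge0\), it varies by at most \(C\vartheta^m\) when the coordinates in \([-m,m]\) are fixed. It is \emph{summable} if \(\sum_b\exp\sup_{[b]}G<\infty\). Write \(\Pind(G)\) for its pressure.

We use the following facts about locally H\"older \(G\); see \cite[Chapter 2]{MU03} and \cite{Sar03,BS03}. They pass from one-sided to two-sided shifts by Sinai's lemma, whose transfer function is bounded.
\begin{itemize}
\item[(F1)] \(\Pind(G)\) is the supremum of the pressures over finite subalphabets. It is finite if and only if \(G\) is summable.
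\item[(F2)] A summable \(G\) has a unique invariant Gibbs measure \(\hat\mu_G\), which is ergodic. If \(\hat\nu\) is invariant and \(G\in L^1(\hat\nu)\), then \(h(\hat\nu)+\int G\diff\hat\nu\le\Pind(G)\), with equality exactly when \(\hat\nu=\hat\mu_G\).
\item[(F3)] Let \(G_1,\dots,G_j\) be locally H\"older, with \(G+\eps\sum|G_i|\) summable for some \(\eps>0\). Then \(z\mapsto\Pind(G+\sum z_iG_i)\) is analytic near \(0\), and its partial derivatives at \(0\) are \(\int G_i\diff\hat\mu_G\).
\end{itemize}

\section{Cuts and the induced shift}\label{sec:cuts}
Fix a non-atomic simple measure \(\mu\), and put \(3\gamma=\lambda_1(\mu)-\lambda_2(\mu)\). For almost every \(x\), both \(g_x(0,n)/n\) and \(g_x(-n,0)/n\) tend to \(3\gamma\). By \eqref{eq:step}, \(\omega_x(-n,0,n)\) then converges, with error \(O_x(e^{-2\gamma n})\). As \(\frac1n\int\Delta_x(-n,0,n)\diff\mu\to0\), Fatou's lemma shows that the limit is almost surely positive.

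Choose \(K_0\) so that \(\sup_n\Delta_x(-n,0,n)\le K_0\) on a set of positive measure, and put
\[K=K_0+3D+1,\qquad M=2K+6D.\]
Next choose \(L\) so large that \(2\kappa\sum_{n\ge L}e^{-\gamma n}\le e^{-K}\) and that, on a subset of positive measure,
\[g(x_{[0,n)})\ge\gamma n+M\quad\text{and}\quad g(x_{[-n,0)})\ge\gamma n+M\quad\text{for all }n\ge L.\]
Periodic points are \(\mu\)-null. So there are \(R\ge L\) and a word \(\mk=\mk^-\mk^+\), with \(|\mk^\pm|=R\) and no period less than \(L\), such that \(x_{[-R,R)}=\mk\) on a further subset of positive measure. Distinct occurrences of \(\mk\) are at least \(L\) apart.

\begin{defn}
Let \(x\in\Sigma\) and let \(\II\) be an interval. An integer \(k\) is a \emph{cut in \(\II\)} if \([k-R,k+R]\subset\II\), \(x_{[k-R,k+R)}=\mk\), and
\[g(x_{[i,k)})\ge\gamma(k-i)+M,\qquad g(x_{[k,l)})\ge\gamma(l-k)+M\]
for all integers \(i,l\in\II\) with \(i\le k-L\) and \(l\ge k+L\). The cuts of a word of length \(n\) are its cuts in \([0,n]\).
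\end{defn}

\begin{lemma}\label{lem:cut}
Let \(k\) be a cut in \(\II\).
\begin{enumerate}
\item \(\Delta_x(i,k,l)\le K\) for all \(i,l\in\II\) with \(i\le k-L\) and \(l\ge k+L\).
\item If \(k'<k\) is a cut in \(\II\cap(-\infty,k+R]\), then it is a cut in \(\II\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:H}, \(\omega_x(k-L,k,k+L)\ge e^{-K_0-3D}=e^{1-K}\). By \eqref{eq:step}, moving the endpoints out to \(i\) and \(l\) changes \(\omega_x\) by at most \(e^{-K}\). This proves (i).

For (ii), let \(l\in\II\) with \(l>k+R\), and let \(y\) agree with \(x\) on \([k',l)\). Since \(k-k'\ge L\), (i) and \eqref{eq:H} give \(\Delta_y(k',k,l)\le K+3D\). By Lemma \ref{lem:avalanche}(i),
\[g_y(k',l)\ge\gamma(l-k')+2M-2K-6D=\gamma(l-k')+M.\qedhere\]
\end{proof}

A non-empty word \(b\) is a \emph{bridge} if \(\mk^-b\,\mk^+\) is admissible and has cuts at \(R\) and \(R+|b|\). It is \emph{irreducible} if there are no other cuts. Let \(\B\) be the set of irreducible bridges.

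When two bridges are concatenated, the junction is a cut, because the conditions on its left and on its right are separate. Lemma \ref{lem:cut}(ii) and its mirror image then show that the concatenation is a bridge. They also show that consecutive cuts always bound an irreducible bridge. Conversely, a concatenation of irreducible bridges has cuts only at its junctions and ends, since any other cut would be a cut of one of the factors. Thus every bridge factors uniquely over \(\B\).

Let \(Y\) be the set of points for which \(0\) is a cut in \(\R\) and there are infinitely many such cuts in both directions. Then \(\mu(Y)>0\) by Poincar\'e recurrence, and the first return map on \(Y\) is the full shift on \(\B^\Z\). As \(\mu\) is non-atomic, \(|\B|\ge2\). Let \(\tau_m\) be the \(m\)th return time and \(\tau=\tau_1\), and define
\[\hat f=S_\tau f,\qquad\Lambda=\lim_{l\to\infty}\big(a(0,l)-a(\tau,l)\big)=a(0,\tau)-\lim_{l\to\infty}\Delta(0,\tau,l).\]
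By \eqref{eq:step} and Lemma \ref{lem:cut}(i), the limit exists, and the error at \(l=\tau+m\) is \(O(e^{-\gamma m})\). Together with \eqref{eq:H}, this shows that \(\Lambda\) is locally H\"older. So is \(\hat f\) when \(f\) is H\"older, and both are \(O(\tau)\). By telescoping, the \(m\)th Birkhoff sum of \(\Lambda\) is within \(K\) of \(a(0,\tau_m)\).

Inducing is a bijection between the ergodic measures \(\nu\) with \(\nu(Y)>0\) and the ergodic measures \(\hat\nu\) on \(\B^\Z\) with \(\int\tau\diff\hat\nu<\infty\). All such \(\nu\) are simple, since \(g(0,\tau_m)\ge\gamma\tau_m\). The formulas of Kac and Abramov give
\begin{equation}\label{eq:abramov}
h(\hat\nu)+\int(\hat\psi+t\Lambda-p\tau)\diff\hat\nu=(F_t(\nu)-p)\int\tau\diff\hat\nu .
\end{equation}

\begin{lemma}\label{lem:induced}
Let \(\nu\) be an ergodic equilibrium state for \(\Phi_t\) with \(\nu(Y)>0\), and let \(G=\hat\psi+t\Lambda-P(t)\tau\). Then \(\Pind(G)=0\) and \(\hat\nu=\hat\mu_G\). In particular, for \(w\in\CC_n\),
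\[\nu([w]\cap Y\cap\sigma^{-n}Y)\le CW(w).\]
\end{lemma}
\begin{proof}
Applying \eqref{eq:abramov} to measures on finite subalphabets and using (F1), we get \(\Pind(G)\le0\). Applying it to \(\nu\) and using (F2), we get \(\Pind(G)=0\) and \(\hat\nu=\hat\mu_G\). The set in the last assertion is either empty or the cylinder of \(\B^\Z\) given by the factorisation of \(w\).
\end{proof}

\section{Proof of Theorem \ref{theo:regular}}\label{sec:regular}
\subsection{Uniqueness}
\begin{lemma}\label{lem:share}
Let \(\mu\) be a simple equilibrium state for \(\Phi_t\). There is \(c>0\) such that, whenever \(E_n\subset\CC_n\) and \(\mu(E_n)\to1\),
\[\liminf_{N\to\infty}\frac1N\sum_{n\le N}W(E_n)\ge c.\]
\end{lemma}
\begin{proof}
Suppose that \(\mu\) is carried by the orbit of a periodic point \(x\). The product over a period has a simple leading eigenvalue, so \(\|\A^n(x)\|\asymp e^{n\lambda_1(\mu)}\). Hence \(W(x_{[0,n)})\asymp1\), which suffices.

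Otherwise, build the cuts from \(\mu\). Lemma \ref{lem:induced} gives \(CW(E_n)\ge\mu(Y\cap\sigma^{-n}Y)-o(1)\), and the Ces\`aro means of the right side tend to \(\mu(Y)^2\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:regular}(i)]
Let \(\mu\ne\mu'\) be simple equilibrium states. Choose a H\"older \(f\) with \(\int f\diff\mu=0\) and \(\int f\diff\mu'=1\). For \(\eps>0\), let \(E_n\) and \(E'_n\) consist of the words in \(\CC_n\) on whose cylinders \(|S_nf|\le\eps n\) and \(|S_nf-n|\le\eps n\) respectively.

Join each \(u\in E_i\) to each \(v\in E_j'\), for \(i,j\le N\), by a word \(z\) of length \(r\). Since \(t\le0\), we have \(W(uzv)\ge cW(u)W(v)\). By Lemma \ref{lem:share}, the total weight counted with multiplicity is at least \(cN^2\) for large \(N\), with \(c\) independent of \(\eps\). The Birkhoff sum of \(f\) along \(uzv\) is within \(2\eps N+O(1)\) of \(j\), so each word arises at most \(4\eps N+O(1)\) times. By \eqref{eq:Zbounded},
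\[cN^2\le(4\eps N+O(1))\,CN,\]
which is false for small \(\eps\) and large \(N\).

Now suppose that \(\mu([w])=0\), and let \(E_n\) consist of the words that do not contain \(w\). Consider words \(uzwz'v\) with \(u\in E_i\), \(v\in E_j\) and \(|z|=|z'|=r\). The first occurrence of \(w\) determines \(i\) up to \(O(1)\). The same count gives \(cN^2\le CN\), again a contradiction.
\end{proof}

\subsection{Words with few cuts}
Let \(t\) be regular, and build the cuts from \(\mu=\mu_t\). Let \(\NN_n\) be the set of words in \(\CC_n\) with at most two cuts.

\begin{prop}\label{prop:tail}
There is \(\delta>0\) such that
\begin{equation}\label{eq:tail}
W(\NN_n)\le Ce^{-\delta n}\quad\text{for all }n.
\end{equation}
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{lem:equiv}(iii) and a diagonal argument, along a sequence \(n\to\infty\) there are points \(x=x^{(n)}\) such that
\[x_{[0,n)}\in\NN_n,\qquad\frac1n\sum_{j<n}\delta_{\sigma^jx}\to\mu,\qquad\frac1na_x(0,n)\to\lambda_1(\mu).\]
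Let \(\vv\) be a unit vector that is most expanded by \(\A^n(x)\), and let \(\beta_j=\log\|\A^j(x)\vv\|\). For fixed \(N\) and \(0\le j\le n-N\) put
\[\xi_j=\frac1N\Big(2(\beta_{j+N}-\beta_j)-a^\wedge(j,j+N)\Big)\le\frac1Ng(j,j+N).\]
Use the subadditivity of \(a^\wedge\) on blocks of length \(N\), and average over the \(N\) offsets. For \(0\le i\le l\le n\) this gives
\begin{equation}\label{eq:gxi}
g(i,l)\ge2(\beta_l-\beta_i)-a^\wedge(i,l)\ge\sum_{j=i}^{l-N}\xi_j-CN .
\end{equation}

As \(n\to\infty\), the mean of \(\xi_j\) tends to \(2\lambda_1(\mu)-\frac1N\int a^\wedge(0,N)\diff\mu\), and this tends to \(3\gamma\) as \(N\to\infty\). The mean of \((\xi_j-3\gamma)^+\) is asymptotically at most \(\int(\frac1Ng(0,N)-3\gamma)^+\diff\mu\), which tends to \(0\). Put \(\zeta_j=(3\gamma-\xi_j)^+\), extended by zero. We can therefore fix \(N\) so that \(\sum_j\zeta_j\le\gamma\mu(Y)n/4\) for all large \(n\) in our sequence.

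Call \(k\) exceptional if \(\zeta\) has mean greater than \(\gamma\) on some interval containing \(k\). By the Hardy--Littlewood maximal inequality, there are at most \(\mu(Y)n/2\) exceptional times. For any other \(k\), \eqref{eq:gxi} gives
\[g(k,l)\ge2\gamma(l-k)-CN,\qquad g(i,k)\ge2\gamma(k-i)-CN.\]
Hence \(k\) satisfies the gap conditions for a cut at all distances beyond some \(L'\ge R\) that does not depend on \(n\).

Let \(U\) be the clopen set of points for which \(0\) is a cut in \([-L',L']\). Since \(U\supset Y\), at least \((\mu(Y)-o(1))n\) times \(k\in[L',n-L']\) satisfy \(\sigma^kx\in U\). Those that are not exceptional are cuts of \(x_{[0,n)}\). This contradicts \(x_{[0,n)}\in\NN_n\).
\end{proof}

\subsection{Analyticity}
We keep the same cuts.

\begin{lemma}\label{lem:analytic}
Suppose that, at a parameter \(t\), \eqref{eq:tail} holds and some ergodic equilibrium state gives positive measure to \(Y\). Then, for each H\"older \(f\), the map \((s,t')\mapsto P(\psi+sf,t')\) is analytic near \((0,t)\). Moreover, the hypotheses hold at all \(t'\) near \(t\), with a non-atomic equilibrium state.
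\end{lemma}
\begin{proof}
Let \(G_{s,t',p}=\hat\psi+s\hat f+t'\Lambda-p\tau\). For \(b\in\B\), the word \(\mk^-b\,\mk^+\) has exactly two cuts. So \eqref{eq:tail} shows that \(G_{0,t,P(t)}+\frac\delta2\tau\) is summable. By Lemma \ref{lem:induced}, (F3) and the implicit function theorem, the equation \(\Pind(G_{s,t',p})=0\) has an analytic solution \(p=p(s,t')\) near \((0,t)\), with \(p(0,t)=P(t)\).

The corresponding Gibbs measure is non-atomic and integrates \(\tau\). By (F2) and \eqref{eq:abramov}, it is induced by an ergodic measure \(\nu\) with \(F_{t'}(\nu)+s\int f\diff\nu=p(s,t')\). Hence \(P(\psi+sf,t')\ge p(s,t')\).

For the reverse inequality, let \(W'\) be the weight formed with \(\psi+sf\), \(t'\) and \(p(s,t')\). For parameters close to \((0,t)\) we have \(W'(\NN_n)\le Ce^{-\delta n/2}\). Split a word \(w\notin\NN_n\) at its first and last cuts, as \(w=ubv\). By Lemma \ref{lem:cut}, \(b\) is a bridge, each of \(u\mk^+\) and \(\mk^-v\) has only one cut, and
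\[W'(w)\le CW'(u)W'(b)W'(v).\]
The bridges of a given length define disjoint cylinders in \(\B^\Z\), so the Gibbs property bounds their total \(W'\)-weight by a constant. Hence \(W'(\CC_n)\) is bounded, and \(P(\psi+sf,t')\le p(s,t')\).

Taking \(s=0\) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:regular}(ii)]
By Proposition \ref{prop:tail}, Lemma \ref{lem:analytic} applies at a regular \(t\), and hence at every \(t'\) near \(t\). At such \(t'\) there is a non-atomic simple equilibrium state \(\mu_{t'}\), and \(s\mapsto P(\psi+sf,t'+s\alpha)\) is analytic near \(0\) for all \(f\) and \(\alpha\). The line
\[s\mapsto P(t')+s\Big(\int f\diff\mu_{t'}+\alpha\lambda_1(\mu_{t'})\Big)\]
supports this function at \(0\), so it is the tangent. Thus \(P'(t')=\lambda_1(\mu_{t'})\), and \(t'\) is regular by Lemma \ref{lem:equiv}.
\end{proof}

\section{Proof of Theorem \ref{theo:gibbs}}\label{sec:gibbs}
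Write \(a(v|u)=a(uv)-a(u)\) and \(\chi(u,v)=a^\wedge(v)-2a(v|u)\). If \(u\) occupies \([-|u|,0)\) and \(v\) occupies \([0,l)\) in a point \(x\), then
\begin{equation}\label{eq:chi}
\chi(u,v)=2\Delta_x(-|u|,0,l)-g_x(0,l)+O(1).
\end{equation}
Put also
\[W(v|u)=\exp\Big(\max_{[v]}S_{|v|}\psi+ta(v|u)-|v|P(t)\Big).\]
Then \(W(v|u)\asymp W(uv)/W(u)\) and \(W(vv'|u)\le W(v|u)W(v'|uv)\). The difference \(Q^+(t,s)-P(t)\) is the exponential growth rate of \(\sup_u\sum_{v\in\CC_n}W(v|u)e^{s\chi(u,v)}\).

\subsection{Constructing Gibbs-type measures}
\begin{prop}\label{prop:sufficient}
If \(t\le0\) satisfies \eqref{eq:criterion}, then \(t\in\G\).
\end{prop}
\begin{proof}
Choose \(\gamma>0\) with \(s\gamma<P(t)-Q(t,s)\). Say that \(v\) is \emph{bad after \(u\)} if \(\chi(u,v)\ge-\gamma|v|\). By Chebyshev's inequality,
\[\eps_n:=\sup_u\sum_{v\in\CC_n\text{ bad after }u}W(v|u)\]
decays exponentially. Fix \(N\) with \(\sum_{n\ge N}\eps_n\le\frac12\).

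Suppose that no prefix of \(v\) of length at least \(N\) is bad after \(u\). Put \(\omega_l=\omega_x(-|u|,0,l)\), with \(x\) as above. By \eqref{eq:step} and \eqref{eq:chi}, for \(N\le l<|v|\),
\[|\omega_{l+1}/\omega_l-1|\le\kappa e^{-g(0,l)}/\omega_l\le Ce^{-\gamma l}.\]
The increments of \(\log\omega_l\) are also uniformly bounded. Hence \(\Delta(u,v)\le C\), and so \(W(v|u)\le CW(v)\).

Given any \(v\), remove bad prefixes of length at least \(N\) one after another, appending each to \(u\), until none is left. Let \(\eps^*_j\) be the coefficient of \(z^j\) in \((1-\sum_{n\ge N}\eps_nz^n)^{-1}\), so that \(\sum_j\eps_j^*\le2\). With \(Z_0=1\) and \eqref{eq:Zbounded}, we obtain
\begin{equation}\label{eq:extension}
\sum_{v\in\CC_n}W(uv)\le CW(u)\sum_{j=0}^n\eps_j^*Z_{n-j}\le CW(u).
\end{equation}

We claim that \(Z_n\) is bounded below. By \eqref{eq:extension}, \(Z_{m+n}\le CZ_m\), so otherwise \(Z_n\to0\). The first inequality in \eqref{eq:extension} would then give an \(n\) with \(Z_{m+n}\le Z_m/2\) for all \(m\). This contradicts \(\frac1m\log Z_m\to0\).

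It follows that, for \(i,j>r\),
\[\sum_{u\in\CC_i,\,v\in\CC_j}W(uwv)\asymp W(w).\]
The upper bound is \eqref{eq:extension} and its mirror image. The lower bound follows from supermultiplicativity and the claim. Choose points \(x_w\in[w]\), and let \(\nu_n=Z_n^{-1}\sum_{w\in\CC_n}W(w)\delta_{x_w}\). Then every limit point of \(\frac1n\sum_{i<n}\sigma^i_*\nu_n\) is Gibbs-type.
\end{proof}

\subsection{Properties of Gibbs-type measures}
Assume (Q), and let \(\mu\) be Gibbs-type at some \(t\in\R\). By \eqref{eq:Wuv}, the conditional probabilities satisfy
\begin{equation}\label{eq:cond}
\PP_u(v):=\frac{\mu([uv])}{\mu([u])}\asymp W(v|u)\asymp\mu([v])e^{-t\Delta(u,v)}.
\end{equation}
We write \(\E_u\) for the corresponding expectation.

\begin{lemma}\label{lem:transverse}
There are \(c,K>0\) such that, for all \(u\) and \(n\), there is a set \(V_n(u)\subset\CC_n\) with \(\mu(V_n(u))\ge c\) on which \(uv\) is admissible and \(\Delta(u,v)\le K\). If \(t\ne0\), we can take \(V_n(u)\) to be the set of all continuations \(v\) whose prefixes \(v'\) all satisfy \(\Delta(u,v')\le K\).
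\end{lemma}
\begin{proof}
Let \(S\) be the set of continuations of \(u\) with \(\Delta(u,v)>K\) that have no shorter prefix with this property. Their cylinders are disjoint.

If \(t<0\), then \eqref{eq:cond} gives \(\sum_S\mu([v])\le Ce^{tK}\). All continuations of \(u\) together have measure at least \(\min_i\mu([i])\), so a large \(K\) works. If \(t>0\), then \(\sum_S\PP_u(v)\le Ce^{-tK}\). Hence \(\PP_u(V_n(u))\ge\frac12\) for large \(K\), and we use \(\mu([v])\ge c\PP_u(v)\).

If \(t=0\), take \(z\) from (Q) for each \(v\in\CC_n\), and let \(v'\) consist of the first \(n\) letters of \(zv\). Then \(\Delta(u,v')\le C\) and \(\mu([v'])\ge c\mu([v])\). The map \(v\mapsto v'\) has bounded multiplicity, so its image serves as \(V_n(u)\).
\end{proof}

\begin{lemma}\label{lem:simple}
The measure \(\mu\) is ergodic, non-atomic and simple.
\end{lemma}
\begin{proof}
For \(t\ge0\), (Q) provides an ergodic Gibbs-type measure \cite[Theorem 5.5]{Fen11}. It is equivalent to \(\mu\), and so equal to it. For \(t<0\), supermultiplicativity and \(Z_n\asymp1\) give \(\mu([u]\cap\sigma^{-n}[v])\ge c\mu([u])\mu([v])\) for large \(n\), which implies ergodicity. An ergodic measure of full support has no atoms.

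Simplicity at \(t=0\) is part of (Q), so let \(t\ne0\). Put \(K_1=K+2D\). As \(\mu_\psi\) is simple, there is a word \(w\), of length \(m\) say, with \(g(w)\ge4K_1+3\). Let \(U_n(w)\) be the mirror image of \(V_n(w)\), and let
\[E_n=\{x\in[w]:x_{[-n,0)}\in U_n(w),\ x_{[m,m+n)}\in V_n(w)\}.\]
For \(x\in E_n\), \(-n\le i\le0\) and \(m\le j\le m+n\), both \(\Delta(i,0,m)\) and \(\Delta(0,m,j)\) are at most \(K_1\). Lemma \ref{lem:avalanche}(ii) then gives \(\Delta(i,0,j)\le K_1+1\).

This has two consequences. First, \(\mu([uwv])\ge c\mu([u])\mu([w])\mu([v])\) for \(u\in U_n(w)\) and \(v\in V_n(w)\). So the decreasing intersection \(E=\bigcap_nE_n\) has positive measure. Secondly, Lemma \ref{lem:avalanche}(i) shows that on \(E\), for all \(i\le0\) and \(j\ge m\),
\[g(i,j)\ge g(i,0)+g(0,m)+g(m,j)-4K_1-2\ge g(i,0)+1.\]
If \(0\le k_1<k_2<\dots\) are visits to \(E\) spaced at least \(m\) apart, then \(g(0,k_{l+1})\ge g(0,k_l)+1\). The ergodic theorem gives \(\lambda_1(\mu)-\lambda_2(\mu)\ge\mu(E)/m>0\).
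\end{proof}

\begin{lemma}\label{lem:doeblin}
Let \(\xi(u,v)=O(|v|)\) satisfy \(\xi(u,vv')\le\xi(u,v)+\xi(uv,v')\). Suppose that there is \(c_0>0\) such that, for every \(\eps>0\) and all large \(n\),
\[\inf_u\PP_u\{v\in\CC_n:\xi(u,v)\le\eps n\}\ge c_0.\]
Then, for every \(\eps>0\), all small \(s>0\) and all \(n\), we have \(\sup_u\E_ue^{s\xi}\le Ce^{s\eps n}\), where the expectation is over \(v\in\CC_n\).
\end{lemma}
\begin{proof}
By subadditivity, \(\ell=\lim_n\frac1n\sup_u\E_u\xi\) exists. Given \(\eps\), choose \(N\) with \(\sup_u\E_u\xi\le(\ell+\eps/2)N\) on \(\CC_N\). For small \(s\), Taylor expansion gives \(\sup_u\E_ue^{s\xi}\le e^{s(\ell+\eps)N}\) on \(\CC_N\). Iterating,
\[\sup_u\E_ue^{s\xi}\le Ce^{s(\ell+\eps)n}\quad\text{on }\CC_n.\]
It remains to show that \(\ell\le0\). The last bound gives \(\sup_u\PP_u(\xi\ge(\ell+2\eps)n)\to0\). If \(\ell>0\), the hypothesis then yields \(\ell\le c_0\eps+(1-c_0)(\ell+2\eps)\), which fails for small \(\eps\).
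\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gibbs}]
Let \(t\in\G\), with Gibbs-type measure \(\mu\) and exponents \(\lambda_1>\lambda_2\). For H\"older \(f\) and \(v\in\CC_n\), consider the four functions
\[\max_{[v]}S_nf-n\!\int\! f\diff\mu,\qquad a(v)-n\lambda_1,\qquad n\lambda_1-a(v|u),\qquad\chi(u,v)+n(\lambda_1-\lambda_2).\]
Each is subadditive in the sense of Lemma \ref{lem:doeblin}. On \(V_n(u)\) we have \(a(v|u)=a(v)+O(1)\) and \(\PP_u(v)\ge c\mu([v])\). So Lemma \ref{lem:transverse} and the theorems of Birkhoff and Kingman verify the remaining hypothesis of Lemma \ref{lem:doeblin} for all four.

Now \(a(v)\ge a(v|u)\) and \(W(v)\asymp\mu([v])=\sum_{u\in\CC_1}\mu([u])\PP_u(v)\). Chebyshev's inequality for the first three functions therefore gives Lemma \ref{lem:equiv}(iii). With Lemma \ref{lem:simple}, this shows that \(t\) is regular and \(\mu_t=\mu\).

For the fourth function, take \(\eps<\lambda_1-\lambda_2\). Then \(\sup_u\E_ue^{s\chi}\) decays exponentially for all small \(s>0\), that is, \(Q^+(t,s)<P(t)\). The mirror image gives \(Q^-(t,s)<P(t)\). So \eqref{eq:criterion} is necessary, and Proposition \ref{prop:sufficient} shows that it is sufficient for \(t\le0\).

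We have \([0,\infty)\subset\G\) by \cite[Theorem 5.5]{Fen11}. Since \(P\) and \(Q(\cdot,s)\) are Lipschitz, \eqref{eq:criterion} is an open condition, and so \(\G\) is open. Analyticity follows from Theorem \ref{theo:regular}(ii).
\end{proof}

\section{Proof of Theorem \ref{theo:planar}}\label{sec:planar}
Consider \(n\) real \(2\times2\) matrices with determinant \(\pm1\) and norm at most \(e^{\bar a}\), where \(\bar a\geq1\). As before, \(a(k,l)\) is the logarithm of the norm of their product over \([k,l)\). Fix \(\gamma>0\) and a unit vector \(\vv\), and let \(\beta_j\) be the logarithm of the length of its image under the first \(j\) matrices. Call \(k\) a \emph{Pliss time} if \(\beta_l-\beta_k\ge\gamma(l-k)\) for all \(l\in[k,n]\).

\begin{lemma}\label{lem:pliss}
There is \(C=C(\gamma,\bar a)\) with the following properties.
\begin{enumerate}
\item If \(k\) is a Pliss time, then \(a(k,l)\le\beta_l-\beta_k+C\) for all \(l\in[k,n]\).
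\item Let \(\vv\) be most expanded by the whole product, and let \(k_0\) be the last \(k\) with \(\beta_k\le\gamma k\). Then \(k_0\) is a Pliss time and \(a(0,k_0)\le\beta_{k_0}+C\).
\end{enumerate}
\end{lemma}
\begin{proof}
Use orthonormal frames whose first vectors follow the orbit of \(\vv\). With suitable signs, the product over \([k,l)\) becomes
\[\begin{pmatrix}e^{\beta_l-\beta_k}&e^{\beta_k+\beta_l}\sum_{j=k}^{l-1}s_j\\0&e^{\beta_k-\beta_l}\end{pmatrix},\qquad|s_j|\le Ce^{-2\beta_j}.\]
At a Pliss time \(\sum_{j\ge k}|s_j|\le Ce^{-2\beta_k}\), which proves (i).

In (ii), \(k_0\) is a Pliss time by its definition, and the case \(k_0=n\) is trivial. Otherwise \(\beta_{k_0}\ge-\bar a\). As \(\vv\) is a singular vector, \(\sum_{j<n}s_j=0\), and so \(|\sum_{j<k_0}s_j|\le Ce^{-2\beta_{k_0}}\). The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:planar}(i)]
Suppose that \(t\) is regular. Along a maximising sequence \(\lambda_1\) converges, and \(\lambda_1+\lambda_2\) is upper semi-continuous. So \(\lambda_1-\lambda_2\) stays away from \(0\), and \(P(t)>P_\infty(t)\).

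For the converse, fix \(t\le0\). Replace \(\A\) by \(|\det\A|^{-1/2}\A\) and \(\psi\) by \(\psi+\frac t2\log|\det\A|\). This changes neither \(F_t\), nor \(P_\infty(t)\), nor the regularity of \(t\). So we may assume that \(|\det\A|\equiv1\).

Then \(\lambda_1=-\lambda_2\ge0\), so \(P\) is non-decreasing and \(P_\infty\) is a constant, at most \(\inf P\). Treating the measures with \(\lambda_1\le\eps\) and \(\lambda_1>\eps\) separately, and letting the parameter tend to \(-\infty\), shows that \(P_\infty=\inf P\). So there is \(t'<t\) with \(P(t')<P(t)\). Choose \(\gamma>0\) with
\[\delta:=P(t)-P(t')-(t-t')\gamma>0.\]
By \eqref{eq:Zbounded} at \(t'\), for each fixed \(C_1\),
\begin{equation}\label{eq:slow}
W\{w\in\CC_n:a(w)\le\gamma n+C_1\}\le Ce^{-\delta n}.
\end{equation}

\emph{Decomposing a word.} Given \(w\in\CC_n\), choose \(x\in[w]\) and apply Lemma \ref{lem:pliss}(ii) to the matrices along \(x\). Divide \([0,n)\) into \emph{blocks} at the Pliss times \(k\ge k_0\). If \(k<k'\) are consecutive Pliss times, then \(k'\) is the first minimiser of \(\beta_l-\gamma l\) on \([k+1,n]\). Hence \(\beta_{k'}-\beta_k\le\gamma(k'-k)+\bar a\). By Lemma \ref{lem:pliss}, every block, including \([0,k_0)\), is a word of the kind counted in \eqref{eq:slow}, with a uniform \(C_1\).

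Fix a large \(N\). Call a block \emph{long} if its length exceeds \(N\), and let \(\ell(w)\) be the total length of the long blocks. Merge each maximal run of other blocks. This leaves \(J\le2n/N+1\) pieces. By Lemma \ref{lem:pliss}, the values of \(a\) on the pieces sum to at most \(a(w)+CJ\). As \(t\le0\), \(W(w)\) is at most \(C^J\) times the product of the weights of the pieces.

Below, \(\eps_N\) denotes quantities that tend to \(0\) as \(N\to\infty\). There are at most \(C_Ne^{\eps_Nn}\) choices for the positions and types of the pieces. Using \eqref{eq:slow} for the long blocks and \eqref{eq:Zbounded} for the other pieces, we get
\begin{equation}\label{eq:long}
\sum_{w\in\CC_n}W(w)e^{\delta\ell(w)}\le C_Ne^{\eps_Nn}.
\end{equation}

\emph{Approximating the exponent.} Let \(m=N^2\) and \(f_m=\frac1m\log\|\A^m\|\). Consider a window \([j,j+m)\subset[0,n)\), and let \(\ell_j\) be the length of its intersection with the long blocks. The part of the window before the first Pliss time \(k\ge\max(j,k_0)\) lies in one block, so it has length at most \(N+\ell_j\). By Lemma \ref{lem:pliss}(i),
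\[a(j,j+m)\le\beta_{j+m}-\beta_j+2\bar a(N+\ell_j)+C.\]
Summing over \(j\) and dividing by \(m\) gives
\[S_nf_m(x)\le a(w)+2\bar a\,\ell(w)+Cn/N+Cm.\]
Put \(s=\delta/(2\bar a)\). Then \eqref{eq:long} yields \(P(\psi+sf_m,t-s)\le P(t)+\eps_N\). In other words, every invariant \(\nu\) satisfies
\[s\Big(\int f_m\diff\nu-\lambda_1(\nu)\Big)\le P(t)-F_t(\nu)+\eps_N .\]

\emph{Conclusion.} Let \((\nu_k)\) be a maximising sequence with limit \(\nu\). The last inequality gives
\[\liminf_k\lambda_1(\nu_k)\ge\int f_m\diff\nu-\eps_N/s\ge\lambda_1(\nu)-\eps_N/s .\]
Letting \(N\to\infty\) and using upper semi-continuity, we get \(\lambda_1(\nu_k)\to\lambda_1(\nu)\). So \(\nu\) is an equilibrium state. Its ergodic components are equilibrium states, and they are simple because \(P(t)>P_\infty(t)\). By Theorem \ref{theo:regular}(i), \(\nu\) is the unique simple equilibrium state, and it has full support and hence no atoms. This applies to every convergent subsequence of every maximising sequence, so \(t\) is regular.
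\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:planar}(ii)]
Here \(a^\wedge=0\), so \(Q(t,s)=Q(t-2s,0)\). Taking words \(u\) of length one shows that \(Q(\cdot,0)\ge P\). As \(P\) is non-decreasing, \(Q(t',0)<P(t)\) forces \(t'<t\). Thus \eqref{eq:criterion} is equivalent to \(P(t)>\inf Q(\cdot,0)\).

Theorem \ref{theo:gibbs} now gives \(\G=(t_G,\infty)\) and \(t_0\le t_G<0\), and shows that all \(t\ge0\) are regular. The remaining assertions follow from (i), the identity \(P_\infty=\inf P\), and Theorem \ref{theo:regular}(ii).
\end{proof}

\section{Proof of Theorem \ref{theo:iid}}\label{sec:iid}
The alphabet may now be uncountable, so we replace cuts by a renewal equation at randomised Pliss times. The function \(k\) is constant on \((-\infty,t_0]\), and it is analytic on a neighbourhood of \([0,\infty)\) by \cite{LeP82,GL16}. So we fix \(t\in(t_0,0)\).

Let \(G_n\) be the product of \(n\) independent matrices with law \(\rho\), whose norms are at most \(e^{\bar a}\). Supermultiplicativity gives \(\E\|G_n\|^s\le e^{nk(s)}\) for \(s\le0\). As for \eqref{eq:slow}, there are therefore \(\gamma,\delta>0\) such that, for each \(C_1\) and all real \(s\) near \(t\),
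\begin{equation}\label{eq:slowiid}
\E\big[\|G_n\|^s;\ \|G_n\|\le C_1e^{3\gamma n}\big]\le Ce^{n(k(t)-\delta)}.
\end{equation}

\subsection{The renewal operator}
Let \(\gamma_1,\gamma_2,\dots\) be uniformly distributed on \([\gamma,2\gamma]\), independent of each other and of the matrices. For \(\eta\) in the projective line, represented by a unit vector, put
\[\beta_j(\eta)=\log\|G_j\eta\|,\qquad y_j(\eta)=\beta_j(\eta)-\gamma_1-\dots-\gamma_j,\]
\[\Gamma_n(\eta)=\{y_j\ge0\text{ for }1\le j\le n\},\qquad\Gamma'_n(\eta)=\{y_n\ge0,\text{ and }y_j>y_n\text{ for }0<j<n\}.\]
For \((s,p)\) near \((t,k(t))\) define
\[\TT_nf(\eta)=\E\big[1_{\Gamma_n(\eta)}e^{s\beta_n(\eta)-np}f(G_n\eta)\big].\]
Define \(\RR_n\) in the same way with \(\Gamma'_n\), and let \(\RR=\sum_{n\ge1}\RR_n\). Splitting at the first minimiser of \(y_1,\dots,y_n\) gives \(\TT_n=\sum_{j=1}^n\RR_j\TT_{n-j}\), with \(\TT_0\) the identity. For real parameters it follows that, on non-negative functions,
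\begin{equation}\label{eq:renewal}
\sum_{n\ge0}\TT_n=\sum_{m\ge0}\RR^m .
\end{equation}

On \(\Gamma_n(\eta)\), Lemma \ref{lem:pliss}(i) gives \(\|G_j\|\le Ce^{\beta_j(\eta)}\) for \(j\le n\). Consequently, for \(\eta'\) within a fixed small distance of \(\eta\),
\begin{equation}\label{eq:betalip}
|\beta_j(\eta')-\beta_j(\eta)|\le C\,d(\eta,\eta').
\end{equation}
On \(\Gamma'_n(\eta)\) we also have \(y_n\le y_1\le\bar a\), and so \(\|G_n\|\le Ce^{2\gamma n}\).

Suppose that exactly one of \(\Gamma'_n(\eta)\) and \(\Gamma'_n(\eta')\) occurs. By \eqref{eq:betalip}, one of the \(n\) numbers \(y_n\), \(y_j-y_n\) is then within \(Cd(\eta,\eta')\) of \(0\). Each of them involves \(\gamma_n\), so given the matrices this has probability \(O(n\,d(\eta,\eta'))\). Also, the projective action of \(G_n\) has derivative \(e^{-2\beta_n(\eta)}\) at \(\eta\), which is at most \(e^{-2\gamma}\) on \(\Gamma'_n(\eta)\).

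Combining these facts with \eqref{eq:slowiid}, we get \(\|\RR_n\|_{\Lip}\le Cne^{-\delta n/2}\) on a complex neighbourhood of \((t,k(t))\). So \(\RR\) is an analytic family of operators on Lipschitz functions. Write
\[|\nabla f|(\eta)=\limsup_{\eta'\to\eta}\frac{|f(\eta')-f(\eta)|}{d(\eta,\eta')}.\]
For real parameters, the same facts and Fatou's lemma give
\[|\nabla\RR f|\le e^{-2\gamma}\,\RR|\nabla f|+C\|f\|_\infty.\]
Iterating,
\[|\RR^mf|_{\Lip}\le e^{-2\gamma m}\|\RR^m1\|_\infty|f|_{\Lip}+C_m\|f\|_\infty.\]
Let \(\varrho(s,p)=\lim_m\|\RR^m1\|_\infty^{1/m}\). By Hennion's theorem \cite{Hen93}, the essential spectral radius of \(\RR\) is at most \(e^{-2\gamma}\varrho\). When \(\varrho>0\), it is therefore the spectral radius and, by positivity, a pole of the resolvent of finite rank. The function \(\log\varrho\) is convex by H\"older's inequality, and \(\varrho(s,p+\eps)\le e^{-\eps}\varrho(s,p)\) for \(\eps>0\).

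\begin{lemma}\label{lem:rho}
For real \(s\) near \(t\), \(\varrho(s,k(s))=1\).
\end{lemma}
\begin{proof}
We have \(\TT_n1\le Ce^{n(k(s)-p)}\). So \eqref{eq:renewal} gives \(\varrho\le1\) when \(p>k(s)\).

Next apply Lemma \ref{lem:pliss}(ii) to \(G_n\), with slope \(3\gamma\), and write \(j=k_0\). Then \(\|G_j\|\le Ce^{3\gamma j}\), and the product \(G'\) of the remaining matrices satisfies \(\|G_n\|\ge c\|G_j\|\|G'\|\). Along the remaining matrices, some direction has \(\beta_l\ge3\gamma l\) for all \(l\). By \eqref{eq:betalip}, all \(\eta\) in an arc of fixed length have \(\beta_l\ge2\gamma l\), so that \(\Gamma_{n-j}(\eta)\) occurs for these matrices. Since \(\|G'\|^s\le\|G'\eta\|^s\), independence and \eqref{eq:slowiid} give
\[e^{-np}\,\E\|G_n\|^s\le C\sum_{j=0}^ne^{j(k(t)-\delta-p)}\int\TT_{n-j}1\diff\eta .\]
If \(\varrho<1\), the right side is summable in \(n\), and so \(p\ge k(s)\). Thus \(\varrho\ge1\) when \(p<k(s)\). The lemma follows from the continuity of the convex function \(\log\varrho\).
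\end{proof}

\subsection{The leading eigenvalue is simple}
Now take \((s,p)=(t,k(t))\), so that \(\TT_n1\le C\).

\begin{lemma}\label{lem:access}
Let \(h\ge0\) be a non-zero Lipschitz function with \(\RR h=h\), and let \(\nu\) be a non-zero finite positive measure with \(\RR^*\nu=\nu\). Then \(\nu(h)>0\).
\end{lemma}
\begin{proof}
The semigroup generated by the support of \(\rho\) has a unique minimal closed invariant set \(X\) in the projective line. This set is infinite and lies in every orbit closure \cite[Chapter 4]{BQ16}.

We first show that \(h\) does not vanish identically on \(X\). For any \(G_n\), some \(\eta'\in X\) satisfies \(\|G_n\eta'\|\ge c\|G_n\|\). On \(\Gamma_n(\eta)\) it follows that
\[d(G_n\eta,X)\le\frac{C}{\|G_n\eta\|\|G_n\eta'\|}\le Ce^{-2\gamma n}.\]
If \(h|_X=0\), then \(\TT_nh\le Ce^{-2\gamma n}\). By \eqref{eq:renewal}, \(\sum_m\RR^mh\) is finite, which is impossible.

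By compactness, there is now \(n_0\) such that for every \(\eta\) some \(j\le n_0\) has \(\PP(h(G_j\eta)>0)>0\). Put \(H=n_0(\bar a+2\gamma)\). For some \(n\), the event \(\Gamma_n\cap\{y_n\ge H\}\) has positive \(\nu\times\PP\)-measure. Otherwise \eqref{eq:slowiid} would give \(\nu(\TT_n1)\le Ce^{-\delta n}\), whereas \(\sum_m\nu(\RR^m1)=\infty\).

From height \(H\), the process \(y\) stays non-negative for \(n_0\) further steps. Hence \(\nu(\TT_{n+j}h)>0\) for some \(j\le n_0\). By \eqref{eq:renewal}, \(\nu(h)=\nu(\RR^mh)>0\) for some \(m\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:iid}]
Let \(\ell\) be the order of the pole at \(1\), and let \(\Pi=\lim_{z\downarrow1}(z-1)^\ell(z-\RR)^{-1}\). This is a non-zero positive operator with \(\RR\Pi=\Pi\RR=\Pi\). Lemma \ref{lem:access}, applied to \(h=\Pi1\) and \(\nu=\Pi^*\delta_\eta\) with \(h(\eta)>0\), gives \(\Pi^2\ne0\). Hence \(\ell=1\), and \(\Pi\) is the spectral projection.

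The non-negative functions in the real range of \(\Pi\) form a closed pointed cone, which spans the range because \(f=\Pi f^+-\Pi f^-\) there. Suppose that the range has dimension at least two. Then the cone has a non-zero boundary point \(h\), and there is a non-zero functional \(\phi\), non-negative on the cone, with \(\phi(h)=0\). The measure \(\nu=\phi\circ\Pi\) contradicts Lemma \ref{lem:access}. So \(1\) is an algebraically simple isolated eigenvalue.

By analytic perturbation theory, the spectrum near \(1\) consists of one eigenvalue, which is analytic in \((s,p)\). For real parameters it equals \(\varrho\), by continuity. Since \(\partial_p\varrho\le-1\) at \((t,k(t))\), Lemma \ref{lem:rho} and the implicit function theorem show that \(k\) is analytic at \(t\).
\end{proof}

\section{Examples with and without phase transitions}\label{sec:examples}
The first example shows that the Gibbs-type property can be lost without any phase transition.

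\begin{prop}
On the full shift on \(\{1,2\}\), let \(\psi=0\) and consider the one-step cocycle given by
\[A_1=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&1\end{pmatrix}.\]
Then \(t_0=-\infty\) and \(t_G\ge-1\).
\end{prop}
\begin{proof}
The cocycle is 1-typical, because \(A_2^2\) has no zero entry. The product along \(w_n=1^n21^n\) has norm at most \(2\), while the product along its prefix \(1^n2\) has norm at least \(2^n\). For a Gibbs-type measure at \(t<0\), the inequality \(\mu([w_n])\le\mu([1^n2])\) forces \(|t|\log2\le P(t)\le\log2\). So \(t_G\ge-1\).

The words \(w_n\) form a prefix code. Given \(t\le0\), take \(N\) with \(N2^t>1\). The concatenations of \(j\) words from \(w_0,\dots,w_{N-1}\) have length at most \(2Nj\), and the sum of \(\|\cdot\|^t\) over them is at least \((N2^t)^j\). Hence \(P(t)>0\).

Neither matrix decreases the product of the coordinates of a positive vector, and \(A_2A_1^nA_2\) multiplies it by at least \(1+2\cdot4^{-n}\). Therefore \(\lambda_1(\nu)\ge c_n\nu([21^n2])\) with \(c_n>0\). If \(\lambda_1(\nu_k)\to0\), then \(\nu_k\) converges to the point mass at \(1^\infty\), and so \(h(\nu_k)\to0\). Thus \(\inf P=P_\infty\le0\), and \(t_0=-\infty\).
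\end{proof}

The next example uses parabolic matrices, as in \cite{MQ25}. For \(j\ge3\) it disproves \cite[Conjecture 1.3]{Rus26} in dimension two.

\begin{prop}
For every \(j\ge2\) there is a strongly irreducible, proximal measure \(\rho\), supported on \(j\) elements of \(\GL_2(\R)\), such that \(k\) fails to be differentiable at \(j-1\) or more points.
\end{prop}
\begin{proof}
Take unit vectors \(\vv_1,\dots,\vv_j\) in distinct directions, and disjoint closed double cones around them. Let \(B_i\vv=\vv+\Theta(\vv_i\wedge\vv)\vv_i\). If \(\Theta\) is large then, for all \(n\ge1\), \(B_i^n\) maps each of the other cones into the \(i\)th and stretches their vectors by at least \(2jn\). So a word with maximal runs of lengths \(n_1,\dots,n_l\) gives a product of norm at least \(\prod_m(2jn_m)\).

Let \(\rho\) give mass \(p_i\), proportional to \(e^{-i^2-i}\), to \(e^{-i}B_i\). It is strongly irreducible, since the only finite orbit of \(B_i\) on the projective line is \(\R\vv_i\). It is proximal, since \(B_1^nB_2^n\) is hyperbolic for large \(n\).

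Put \(\ell(t)=\max_i(\log p_i-it)\). Constant words give \(k\ge\ell\). For \(t\le-2\),
\[\sum_{n\geq1}e^{-n\ell(t)}\,\E\|G_n\|^t\le\sum_{l\ge1}\Big(j\sum_{n\ge1}(2jn)^{-2}\Big)^l<\infty .\]
Hence \(k=\ell\) on \((-\infty,-2]\), and \(\ell\) has corners at \(-4,-6,\dots,-2j\).
\end{proof}

Finally, in higher dimensions a phase transition can occur while all nearly maximising measures keep a uniform Lyapunov gap.

\begin{prop}
There are a one-step \(\SL_8(\R)\)-cocycle and a locally constant \(\psi\) satisfying \emph{(Q)} with the following properties. For all \(t\le0\), \(P(t)>P_\infty(t)\). However, there is no equilibrium state for \(t\in[-3,-2]\), and \(P\) is not analytic on \((-3,0)\).
\end{prop}
\begin{proof}
Use the alphabet \(\{1,2,3\}\) with transitions \(i\to i\) and \(i\to i+1\pmod3\). Let \(\psi=-\Theta\,1_{\{x_0\ne x_1\}}\), where \(\Theta\) is large. Put
\[H=\begin{pmatrix}e^3&0\\0&e^{-3}\end{pmatrix},\qquad B=\begin{pmatrix}\cosh1&\sinh1\\\sinh1&\cosh1\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\]
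\[A_1=H\otimes B\otimes B,\qquad A_2=H^{-1}\otimes H\otimes U,\qquad A_3=B\otimes H^{-1}\otimes B.\]
Consider an ergodic measure with letter frequencies \(f_i\), and let \(\lambda^{(i)}\) be the top exponent of the \(i\)th tensor factor. Then \(\lambda_1=\sum_i\lambda^{(i)}\) and \(\lambda_1-\lambda_2=2\min_i\lambda^{(i)}\).

The matrix \(B\) multiplies the product of the coordinates of a positive vector by at least \(e^2\), while \(H^{\pm1}\) and \(U\) do not decrease it. Using this and the diagonal entries, we get
\[\lambda^{(1)}\ge\max(f_3,3|f_1-f_2|),\qquad\lambda^{(2)}\ge\max(f_1,3|f_2-f_3|),\qquad\lambda^{(3)}\ge f_1+f_3 .\]
So \(\mu_\psi\) is simple. The rest of (Q) holds because the matrices are non-negative and \(A_3A_2A_1\) is positive.

If \(\lambda_1-\lambda_2\to0\) along a sequence of ergodic measures, then \((f_1,f_2,f_3)\) accumulates only at \((\frac12,\frac12,0)\), \((0,\frac12,\frac12)\) and \((0,1,0)\). Hence changes of letter become rare, the entropy tends to \(0\), and \(\liminf\lambda_1\ge\frac32\). By ergodic decomposition, \(P_\infty(t)\le\frac32t\) for \(t\le0\).

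The entries of \(B^n\) are comparable to \(e^n\). So a word \(w\) made of \(m\) cycles \(1^i2^j3^l\), with \(i,j,l\ge1\), satisfies
\[a(w)=\sum_{\text{cycles}}\big(3|i-j|+3|j-l|+2(i+l)+\log j\big)+O(m).\]
The periodic orbits with \(i=j=l\to\infty\) give \(P(t)\ge\frac43t\). Also \(P(0)>0\), since the fixed points have \(F_0=0\) and differ from \(\mu_\psi\). Thus \(P>P_\infty\) on \((-\infty,0]\).

The same formula gives
\[a(w)-\tfrac43|w|\ge\sum_{\text{cycles}}\big(2|i-j|+2|j-l|+\log j\big)-Cm .\]
Now \(\sum_{i,j,l}e^{-4|i-j|-4|j-l|}j^{-2}<\infty\), and each cycle contributes at most \(-2\Theta\) to \(\psi(w)\). Every word extends to a union of cycles on adding at most four letters. For large \(\Theta\) and all \(t\in[-3,-2]\), it follows that
\[\sum_w\exp\big(\psi(w)+ta(w)-\tfrac43t|w|\big)<\infty .\]
So on this interval \(P(t)=\frac43t\) and \(\sum_nZ_n<\infty\). By Lemma \ref{lem:share} there is no simple equilibrium state there, and since \(P>P_\infty\) there is no equilibrium state at all. If \(P\) were analytic on \((-3,0)\), it would equal \(\frac43t\) throughout, contradicting \(P(0)>0\).
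\end{proof}

\begin{thebibliography}{MQ25}
\small
\bibitem[BCS22]{BCS22} J. Buzzi, S. Crovisier and O. Sarig, Continuity properties of Lyapunov exponents for surface diffeomorphisms, \emph{Invent. Math.} 230 (2022).
\bibitem[BCS25]{BCS25} J. Buzzi, S. Crovisier and O. Sarig, Strong positive recurrence and exponential mixing for diffeomorphisms, arXiv:2501.07455.
\bibitem[Bow75]{Bow75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem[BQ16]{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem[BS03]{BS03} J. Buzzi and O. Sarig, Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps, \emph{Ergodic Theory Dynam. Systems} 23 (2003).
\bibitem[BV04]{BV04} C. Bonatti and M. Viana, Lyapunov exponents with multiplicity 1 for deterministic products of matrices, \emph{Ergodic Theory Dynam. Systems} 24 (2004).
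\bibitem[CFH08]{CFH08} Y.-L. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).
\bibitem[CIV03]{CIV03} M. Campanino, D. Ioffe and Y. Velenik, Ornstein--Zernike theory for finite range Ising models above \(T_c\), \emph{Probab. Theory Related Fields} 125 (2003).
\bibitem[CPZ19]{CPZ19} Y. Cao, Y. Pesin and Y. Zhao, Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem[DGR19]{DGR19} L. J. D\'iaz, K. Gelfert and M. Rams, Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles, \emph{Comm. Math. Phys.} 367 (2019).
\bibitem[Fen09]{Fen09} D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices, \emph{Israel J. Math.} 170 (2009).
\bibitem[Fen11]{Fen11} D.-J. Feng, Equilibrium states for factor maps between subshifts, \emph{Adv. Math.} 226 (2011).
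\bibitem[GL16]{GL16} Y. Guivarc'h and \'E. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem[Gou22]{Gou22} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).
\bibitem[GR85]{GR85} Y. Guivarc'h and A. Raugi, Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).
\bibitem[GS01]{GS01} M. Goldstein and W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, \emph{Ann. of Math.} 154 (2001).
\bibitem[Hau25]{Hau25} A. Hautec{\oe}ur, Analyticity of the pressure function for products of matrices, arXiv:2501.03590.
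\bibitem[Hen93]{Hen93} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993).
\bibitem[LeP82]{LeP82} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, in Lecture Notes in Math. 928, Springer, 1982.
\bibitem[MQ25]{MQ25} R. Mohammadpour and A. Quas, Non-unique equilibrium measures and freezing phase transitions for matrix cocycles for negative \(t\), arXiv:2507.01148.
\bibitem[MU03]{MU03} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.
\bibitem[MV25]{MV25} R. Mohammadpour and P. Varandas, Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications, arXiv:2508.05771.
\bibitem[Par20]{Par20} K. Park, Quasi-multiplicativity of typical cocycles, \emph{Comm. Math. Phys.} 376 (2020).
\bibitem[PP22]{PP22} K. Park and M. Piraino, Transfer operators and limit laws for typical cocycles, \emph{Comm. Math. Phys.} 389 (2022).
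\bibitem[Rus23]{Rus23} T. Rush, On the superadditive pressure for 1-typical, one-step, matrix-cocycle potentials, arXiv:2308.16694.
\bibitem[Rus26]{Rus26} T. Rush, Frostman dimension of Furstenberg measure for \(\SL(2,\R)\) random matrix products, arXiv:2601.14061.
\bibitem[Sar03]{Sar03} O. Sarig, Existence of Gibbs measures for countable Markov shifts, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\end{thebibliography}

\end{document}
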